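\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A Vapnik-Chervonenkis theorem for self-normalized empirical processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the classes of real functions whose empirical means converge, uniformly over the class and over all distributions, when each deviation is normalized by the variance and the sample variance. No boundedness or envelope is assumed. The answer is given by a single integer $D$. If $D$ is infinite, no estimator converges in this sense. If $D$ is finite, the rate is at most $\sqrt{D/n}\,\log(en/D)$, and this bound cannot be improved. The same integer governs normalization by a moment of any order $p>1$, and for $p>2$ the rate is of exact order $\sqrt{D/n}$ for every class. For VC-major classes of dimension $d$ we prove the variance normalized inequality with the optimal rate $\sqrt{d\log(en/d)/n}$. We show that this inequality fails for VC-subgraph classes, for which it was first stated.
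\end{abstract}

\section{Introduction and main results.}

Let $x_1,\ldots,x_n$, $n\geq 2$, be independent points with law $P$ in a measurable space $\Omega$. Let $\F$ be a countable class of measurable real functions on $\Omega$, not all constant. We write $Pf=\int f\,dP$ and $P_nf=n^{-1}\sum_i f(x_i)$. For $1<p<\infty$ we study the self-normalized empirical process
$$
T_{n,p}=\sup_{f\in\F\cap L_p(P)}\frac{|P_nf-Pf|}{V_pf},
\qquad
V_pf=\bigl(P|f-Pf|^p+P_n|f-Pf|^p\bigr)^{1/p},
$$
with $0/0=0$ and $\sup\emptyset=0$. Note that $T_{n,p}\leq 1$. The central case is $p=2$, where $(V_2f)^2$ is the sum of the variance, the sample variance and $(P_nf-Pf)^2$. A bound $T_{n,2}\leq U<1$ then means that, for all $f$ at once,
$$
|P_nf-Pf|\leq U\Bigl(\frac{\Var f+\Var_nf}{1-U^2}\Bigr)^{1/2}.
$$
Panchenko \cite{Pa} proposed this normalization as an extension of the inequality of Vapnik and Chervonenkis to unbounded functions. Our aim is to decide for which classes it works, and at what rate.

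For indicator functions, distribution-free uniform convergence is decided by one integer, the VC dimension \cite{VC}. For real functions without normalization it requires a uniformly bounded oscillation \cite{DGZ}, and it is described by a dimension that depends on a scale \cite{ABCH,MV,RV}. For normalized deviations, the results known to us give sufficient conditions: a VC condition on the level sets \cite{Vap,CGM}, or entropy and boundedness conditions \cite{Pa,GK,MP,Po}. We will show that normalization restores a necessary and sufficient condition in terms of one integer.

Say that $z_1,\ldots,z_k\in\Omega$ are {\it affinely shattered} if for every $\sigma\in\{-1,1\}^k$ there are $f\in\F$ and $a,b\in\Reals$ such that
\begin{equation}
1\leq\sigma_i\bigl(af(z_i)+b\bigr)\leq 2,\qquad i\leq k.
\label{shatter}
\end{equation}
Thus the values of $f$ must form two clusters in the prescribed pattern, while the location and the scale may depend on the pattern. The {\it affine shattering dimension} $D(\F)$ is the supremum of such $k$. Since $\F$ contains a nonconstant function, $D(\F)\geq 2$.

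Throughout, $K$ and $c$ denote positive absolute constants, and $K_p$ and $c_p$ depend only on $p$. Their values may change from line to line. Put $\gamma=\min(1/2,1-1/p)$ and, for $0<u\leq 1$,
$$
\rho_p(u)=\begin{cases}
\sqrt u, & p>2,\\
\sqrt u\,\log(e/u), & p=2,\\
\bigl(u\log(e/u)\bigr)^{1-1/p}, & 1<p<2.
\end{cases}
$$

\begin{theorem}
{\rm (a)} If $D(\F)\leq D\leq n$, then for every $P$ and $t\geq 1$,
$$
\p\Bigl(T_{n,p}>K_p\bigl(\rho_p(D/n)+(t/n)^{\gamma}\bigr)\Bigr)\leq e^{-t}.
$$
{\rm (b)} For every $\F$ there is a finitely supported $P$ such that
$$
\e T_{n,p}\geq c\,\bigl(\min(D(\F),n)/n\bigr)^{\gamma}.
$$
{\rm (c)} For all $3\leq D\leq n$ there are a class with $D(\F)\leq D$ and a law $P$ such that $\e T_{n,p}\geq c_p\,\rho_p(D/n)$.
\end{theorem}

{\bf Remark.} For $p>2$, parts (a) and (b) show that $\sup_P\e T_{n,p}$ is of order $(\min(D(\F),n)/n)^{1/2}$ for {\it every} class. For $p\leq 2$ they determine the rate of an individual class up to a logarithm, and by (c) the upper bound is the best possible in terms of $D$ and $n$.

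\medskip
In particular there are no slow rates, and replacing the empirical mean by another estimator does not enlarge the family of good classes.

\begin{corollary}
For each $1<p<\infty$ the following are equivalent.

{\rm (i)} $D(\F)<\infty$.

{\rm (ii)} $\sup_P\e T_{n,p}=O(\rho_p(1/n))$ as $n\to\infty$.

{\rm (iii)} $\sup_P\e T_{n,p}\to 0$.

{\rm (iv)} There are estimators $\hat\mu_nf$ based on the sample such that, for all $\delta>0$,
$$
\sup_P\p\bigl(\exists f\in\F\cap L_p(P):\ |\hat\mu_nf-Pf|>\delta V_pf\bigr)\to 0.
$$
\end{corollary}

{\bf Example} (VC-subgraph classes).
Corollary 4 of \cite{Pa} states that $T_{n,2}$ is at most of order $(d\log n/n)^{1/2}$ for VC-subgraph classes of dimension $d$. This hypothesis is not sufficient. Let $A_1,A_2,\ldots$ be the finite subsets of $\mathbb{N}$, and let $\F$ consist of $0$ and the functions $f_k=3^{-k}(1+I_{A_k})$. Since $f_{k+1}<f_k$ everywhere, the subgraphs are nested and have VC dimension one. Take $P$ uniform on $2n$ points and $A_k=\{x_1,\ldots,x_n\}$. Then $P_n(A_k)-P(A_k)\geq 1/2$, so $T_{n,2}\geq 1/3$ with probability one. The reason is that the entropy integral in \cite{Pa} produces $\log(1/V_2f)$, which need not be bounded by a multiple of $\log n$. The example does not contradict the general theorems of \cite{Pa}.

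\medskip
Our second result establishes the rate stated in \cite{Pa} under the other classical VC condition. A class is {\it VC-major} of dimension $d$ if the sets $\{f\geq t\}$, $f\in\F$, $t\in\Reals$, have VC dimension $d$. In this case $D(\F)\leq 2d+1$.

\begin{theorem}
If $\F$ is VC-major of dimension at most $d$, $1\leq d\leq n$, then for every $P$ and $t\geq 1$,
$$
\p\Bigl(T_{n,2}>K\sqrt{\frac{d\log(en/d)+t}{n}}\Bigr)\leq e^{-t}.
$$
For all $2\leq d\leq n$ there are such a class and a law $P$ with $\e T_{n,2}\geq c\,(d\log(en/d)/n)^{1/2}$.
\end{theorem}

So an unbounded VC-major class obeys the same bound as a class of sets. Integrating the inequality for sets over the levels, as in \cite{Vap,CGM}, loses a factor $(\log(en/d))^{1/2}$. We avoid this loss by counting whole chains of level sets. In Section 4 we also deduce the sharp local maximal inequality for VC-major classes, and an estimator whose error involves only the true variance.

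The proof of Theorem 1 also yields an entropy bound without logarithms.

\begin{theorem}
If the functions of $\F$ take values in $[0,1]$, then for every probability $Q$ and $0<\eta\leq 1$, the class $\F$ can be covered by $\exp(KD(\F)/\eta)$ balls of radius $\eta$ in $L_2(Q)$.
\end{theorem}

For monotone functions this is the classical sharp bound (Theorem 2.7.5 in \cite{VW}). For general VC-major classes, the bounds known to us carry logarithmic factors; see \cite{GK}.

We begin by reducing the upper bounds to the discrete cube. For $g\in\Reals^n$ let $|g|$ be the Euclidean norm and $\|g\|_p=(n^{-1}\sum_i|g_i|^p)^{1/p}$. Let $\eps_1,\ldots,\eps_n$ be independent symmetric signs. For $z\in\Omega^n$ put
$$
G(z)=\{(af(z_i)+b)_{i\leq n}: f\in\F,\ a,b\in\Reals\},\qquad
R_p(z)=\sup_{g\in G(z),\,\|g\|_p\leq 1}\frac{|\langle\eps,g\rangle|}{n}.
$$
The next lemma is a moment form of the symmetrization in \cite{Pa}.

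\begin{lemma}
If $s\geq q=p/(p-1)$, then $\|T_{n,p}\|_{L_s}\leq 2\sup_z\|R_p(z)\|_{L_s}$.
\end{lemma}
{\bf Proof.}
Let $y$ be an independent copy of $x$. With $g=f-Pf$, define
$$
\nu=\sup_f\frac{|n^{-1}\sum_i(g(x_i)-g(y_i))|}
{\bigl(n^{-1}\sum_i(|g(x_i)|^p+|g(y_i)|^p)\bigr)^{1/p}}.
$$
By H\"older's inequality in $y$,
$$
|P_ng|\leq\e_y\Bigl|\frac1n\sum_i(g(x_i)-g(y_i))\Bigr|\leq(\e_y\nu^q)^{1/q}\,V_pf .
$$
Hence $\|T_{n,p}\|_{L_s}\leq\|\nu\|_{L_s}$. Exchanging $x_i$ and $y_i$ whenever $\eps_i=-1$ preserves the law of $(x,y)$ and the denominator of $\nu$. After the exchange, $\nu$ is at most $R_p(x)+R_p(y)$.
\qed

Let $N(W,r)$ be the largest size of a subset of $W\subset\Reals^n$ whose Euclidean distances all exceed $r$. We will use Dudley's entropy bound and Talagrand's concentration inequality on the cube in the following form (see Chapters 4 and 11 of \cite{LT}).

\begin{proposition}
Let $0\in W\subset\Reals^n$, $r=\sup_W|w|$ and $\xi=\sup_W|\langle\eps,w\rangle|$. Then for $s\geq 1$,
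$$
\e\xi\leq K\int_0^r\sqrt{\log N(W,v)}\,dv,\qquad
\|\xi\|_{L_s}\leq\e\xi+Kr\sqrt s .
$$
\end{proposition}

\section{Entropy and the affine shattering dimension.}

A bound on $D(\F)$ does not control the VC dimension of the level sets. It only controls pairs of sets $\{f\in I\}$, $\{f\in J\}$, where $I$ and $J$ are well separated intervals. We first show that a short list of sets separates all such pairs, up to a small relative error.

Let $[n]=\{1,\ldots,n\}$. A family ${\cal C}$ of pairs $(A,B)$ of disjoint subsets of $[n]$ {\it shatters} $Z$ if for each $Z'\subset Z$ some pair has $Z'\subset A$ and $Z\setminus Z'\subset B$.

\begin{lemma}
Let $1\leq D\leq n$, $m>0$ and $0<\delta\leq 1/2$. Suppose that ${\cal C}$ shatters no set of size $D+1$, and that all its pairs satisfy
$$
|A|\leq m,\qquad\min(|B|,n-|B|)\leq m .
$$
Then there is a family ${\cal H}$ of sets with $\log|{\cal H}|\leq KD\log(en/D)\log(1/\delta)$ such that every $(A,B)\in{\cal C}$ has an $H\in{\cal H}$ with $|A\setminus H|+|B\cap H|\leq\delta m$.
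\end{lemma}

The proof uses the one-inclusion rule of \cite{HLW}, which was applied to partially defined functions in \cite{BL,AHHM}, and the minimax and majority argument of \cite{Fr,MY}. An auxiliary random set makes the error proportional to $m$ even when $B$ is much larger.

\medskip\noindent
{\bf Proof.}
We recall the following fact from \cite{HLW}. Take a family of VC dimension at most $D$, and join two members if they differ in one point. The edges can be oriented so that all out-degrees are at most $D$. For each $Z\subset[n]$ fix such an orientation for the family $\{A\cap Z:(A,B)\in{\cal C},\ Z\subset A\cup B\}$.

Suppose that the points of a set $S\subset A\cup B$ are labelled according to whether they lie in $A$ or in $B$. We extend the labels to each $i\notin S$ using the graph for $Z=S\cup\{i\}$. If both labels of $i$ are possible, take the head of the corresponding edge. If only one is possible, take that one, and if neither is, take $B$. Let $H(S)$ be the set of all points labelled $A$. It depends only on ${\cal C}$ and the labelled set $S$, and it is correct on $S$. The bound on out-degrees says that for every $Z\subset A\cup B$,
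\begin{equation}
\#\{i\in Z: H(Z\setminus\{i\})\mbox{ is wrong at }i\}\leq D.
\label{loo}
\end{equation}

Let $Y$ contain each point of $[n]$ independently with probability $\pi=\min(1,D/m)$. Fix a pair with $A\cup B\neq\emptyset$, and put $Y_B=Y\cap B$. For fixed $S\subset A\cup B$ and $i\in B\setminus S$, let $E_i$ be the event that $H((S\cup Y_B)\setminus\{i\})$ is wrong at $i$. It is independent of $\{i\in Y\}$, so (\ref{loo}) gives $\pi\sum_i\p(E_i)\leq D$. Therefore
\begin{equation}
\e|B\cap H(S\cup Y_B)|=(1-\pi)\sum_i\p(E_i)\leq m.
\label{false}
\end{equation}

Next, draw $16D+1$ independent points from any distribution on $A\cup B$, and let $S$ be the set of the first $16D$. By (\ref{loo}) and exchangeability, $H(S\cup Y_B)$ is wrong at the last point with probability at most $1/16$. By the minimax theorem there is a random $S\subset A\cup B$, independent of $Y$, with $|S|\leq 16D$ and
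$$
e_i:=\p\bigl(H(S\cup Y_B)\mbox{ is wrong at }i\bigr)\leq 1/16
\quad\mbox{for all }i\in A\cup B.
$$
By (\ref{false}) and $|A|\leq m$, we also have $\sum_ie_i\leq 2m$.

Take $2k+1$ independent copies $(S_j,Y_j)$, where $k$ is the least integer with $4^{-k}\leq\delta/8$. Let $H$ be the majority vote of the resulting sets. It is wrong at $i$ with probability at most $\binom{2k+1}{k+1}e_i^{k+1}\leq 4^{-k}e_i$. Let $B^*$ be the smaller of $B$ and its complement. By Markov's inequality, with probability at least $1/2$ we have both
$$
|A\setminus H|+|B\cap H|\leq\delta m,\qquad\sum_j|Y_j\cap B^*|\leq 4(2k+1)D.
$$

Once the sets $Y_j$ are given, $H$ is determined by the labelled sets $S_j$, the sets $Y_j\cap B^*$, and one bit telling whether $B^*=B$. Under the above size bounds there are at most $\exp(KkD\log(en/D))$ such descriptions. We thus have a list of this length which depends on $(Y_j)$ but not on the pair, and which serves any given pair with probability at least $1/2$. Since $|{\cal C}|\leq 3^n$, the union of $2n$ independent lists serves all pairs with positive probability. The factor $2n$ is absorbed because $D\log(en/D)\geq\log(en)$.
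\qed

Call $G\subset\Reals^n$ {\it $D$-admissible} if it is closed under $g\mapsto ag+b$ for $a,b\in\Reals$, and affinely shatters no $D+1$ coordinates. The sets $G(z)$ are $D(\F)$-admissible. Deleting or repeating coordinates preserves admissibility. Define
$$
\phi(v)=\min\bigl((v-1)_+,1\bigr),\qquad
M(g)=\sum_i|g_i|\,I(|g_i|\geq 1/32),
$$
$$
\Phi_m=\{\phi(g): g\in G,\ M(g)\leq m\},
$$
where $\phi$ acts on each coordinate. A vector in $\Phi_m$ lies in $[0,1]^n$ and has at most $m$ nonzero coordinates. These vectors will take the place of level sets of size $m$.

\begin{proposition}
If $G$ is $D$-admissible, $0<m\leq 2n$ and $0<\eta\leq 1$, then
$$
\log N(\Phi_m,\eta\sqrt m)\leq KD\eta^{-3/2}\log(4n/m).
$$
\end{proposition}
{\bf Proof.}
We first show that for $n\geq D$ and every $m>0$,
\begin{equation}
\log N(\Phi_m,\eta\sqrt m)\leq KD\eta^{-1}\log(e/\eta)\log(en/D).
\label{first}
\end{equation}
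Let $\eta\leq 1/2$. Consider numbers $v<w$ in $[-\eta^{-2},\eta^{-2}]$ with $\phi(w)-\phi(v)\geq\eta$. Then $v<2$, $w>1$ and $w-v\geq\eta$. Let $\ell$ be the integer power of $2$ with $4\ell\leq w-v<8\ell$. Among the intervals $[(j-\frac12)\ell,(j+\frac12)\ell)$, $j\in\mathbb{Z}$, take the two that contain $v$ and $w$. Let ${\cal P}$ be the set of all pairs of intervals obtained in this way. It has three properties.

First, $|{\cal P}|\leq K/\eta$. Indeed, $\eta/8<\ell\leq\eta^{-2}$ and $1-8\ell<v<2$, and the two indices differ by at most $9$. So each $\ell$ contributes at most $K(1+1/\ell)$ pairs.

Second, the indices differ by at least $3$, so the gap between the intervals is at least $2\ell$. An affine map therefore sends them into $[-2,-1]$ and $[1,2]$.

Third, we may name the intervals $I,J$ so that $I$ is disjoint from $(-\frac1{32},\frac1{32})$, while $J$ either is disjoint from this interval or contains it. For $\ell\geq 1/16$ this follows from the position of the grid. For $\ell\leq 1/32$ it follows from $v>3/4$.

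If $M(g)\leq m$, at most $32m$ coordinates have $|g_i|\geq 1/32$. For each $(I,J)\in{\cal P}$ we can thus apply Lemma 2 to the pairs
$$
\bigl(\{i:g_i\in I\},\{i:g_i\in J\}\bigr),\qquad g\in G,\ M(g)\leq m,
$$
with $32m$ in place of $m$ and $\delta=\eta^3$. Give each $g$ a code consisting of one separating set for each $(I,J)$. The logarithm of the number of codes is at most the right side of (\ref{first}).

Suppose that $g$ and $g'$ have the same code. For each $(I,J)$, at most $64\delta m$ coordinates have $g_i\in I$ and $g'_i\in J$, and likewise with $g$ and $g'$ exchanged. At most $2\eta^2m$ coordinates have $\max(|g_i|,|g_i'|)>\eta^{-2}$. On all remaining coordinates $|\phi(g_i)-\phi(g_i')|<\eta$, and at most $2m$ of these differences are nonzero. Hence
$$
|\phi(g)-\phi(g')|^2\leq 128\,\delta m|{\cal P}|+4\eta^2m\leq K\eta^2m .
$$
Replacing $\eta$ by $c\eta$ gives (\ref{first}).

We now improve the last logarithm by selecting coordinates at random, as in \cite{MV}. Take $N$ vectors $g\in G$ with $M(g)\leq m$ whose images under $\phi$ are $\eta\sqrt m$-separated. We may assume that $h=D^{-1}\log N\geq 1$. Draw
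$$
n'=\lceil 32\,n\log N/(\eta^2m)\rceil\geq D
$$
coordinates independently and uniformly, and put $m'=mn'/n$. On these coordinates the squared distance between two images is a sum of independent variables in $[0,1]$, with mean greater than $\eta^2m'\geq 32\log N$. By Chernoff's inequality, all squared distances exceed $\eta^2m'/2$ with probability at least $1-N^{-2}$. By Markov's inequality, with probability at least $1/2$, at least half of the vectors have $M\leq 4m'$ on the new coordinates.

Choose an outcome for which both events occur, and apply (\ref{first}) with $n'$, $4m'$ and $\eta/3$. This gives
$$
h\leq K\eta^{-1}\log(e/\eta)\,\log\frac{Khn}{\eta^2m}.
$$
Solving for $h$, we get $h\leq K\eta^{-1}\log^2(e/\eta)\log(4n/m)$, which implies the claim.
\qed

\section{Inequalities for classes of finite dimension.}

Both proofs in this section use the decomposition
\begin{equation}
g=2\phi\Bigl(\frac{g+3}{2}\Bigr)-1+\sum_{j\geq 0}2^j\bigl(\phi(2^{-j}g)-\phi(-2^{-j}g)\bigr).
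\label{layers}
\end{equation}
If the sum is restricted to $j<J$, the right side is $g$ truncated at $\pm2^J$. If $\|g\|_1\leq 1$, then $M((g+3)/2)\leq 2n$ and $M(2^{-j}g)\leq n$.

\medskip\noindent
{\bf Proof of Theorem 1(a).}
Fix $z$, and write $G=G(z)$, $R=R_p(z)$, $u=D/n$ and $\tau=s/n$. We will show that for $s\geq 2$,
\begin{equation}
\|R\|_{L_s}\leq K_p\bigl(\rho_p(u)+\tau^\gamma\bigr).
\label{goal}
\end{equation}
Lemma 1 and Markov's inequality with $s=\max(t,q,2)$ then give the result. Since $R\leq 1$, we may assume that $\tau\leq 1$.

For $k\geq -1$ let $\xi_k$ be the supremum of $n^{-1}|\langle\eps,w\rangle|$ over $w\in\Phi_{n2^{-k}}$. By Propositions 1 and 2,
\begin{equation}
\|\xi_k\|_{L_s}\leq\min\Bigl(2^{-k},\ K2^{-k/2}\sqrt{u(k+2)+\tau}\Bigr).
\label{xi}
\end{equation}
Let $g\in G$, $\|g\|_p\leq 1$ and $m_j=M(2^{-j}g)$. Then $m_{j+1}\leq m_j/2$ and
$$
\sum_{j\geq 0}2^{jp}m_j=\sum_i|g_i|\sum_{j\geq 0:\,2^j\leq 32|g_i|}2^{j(p-1)}\leq K_p\,n .
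$$
When $m_j>0$, define $k(j)\geq 0$ by $2^{-k(j)-1}<m_j/n\leq 2^{-k(j)}$. The integers $k(j)$ are distinct, and $\sum_j2^{jp-k(j)}\leq K_p$. The $j$th term of the sum in (\ref{layers}) contributes at most $2^{j+1}\xi_{k(j)}$ to $n^{-1}|\langle\eps,g\rangle|$, and it vanishes if $m_j=0$. H\"older's inequality gives
\begin{equation}
R\leq 2\xi_{-1}+\frac1n\Bigl|\sum_i\eps_i\Bigr|
+K_p\Bigl(\sum_{k\geq 0}(2^{k/p}\xi_k)^q\Bigr)^{1/q}.
\label{holder}
\end{equation}
The first two terms have $L_s$ norm at most $K\sqrt{u+\tau}$, which is bounded by the right side of (\ref{goal}). For $p\neq 2$ we bound the last term by $K_p\sum_k2^{k/p}\xi_k$.

If $p>2$, the second bound in (\ref{xi}) gives $\sum_k2^{k/p}\|\xi_k\|_{L_s}\leq K_p\sqrt{u+\tau}$.

If $p<2$, put $w=u\log(e/u)+\tau$. When $2^{-k}>w$ we have $u(k+2)+\tau\leq Kw$. Hence
$$
\sum_k2^{k/p}\|\xi_k\|_{L_s}\leq K\sqrt w\sum_{2^{-k}>w}2^{k(1/p-1/2)}
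+\sum_{2^{-k}\leq w}2^{-k(1-1/p)}\leq K_p\,w^{1-1/p}.
$$

If $p=2$, then (\ref{holder}) and (\ref{xi}) with $s=2$ give
$$
\e R^2\leq Ku+K\sum_{k\geq 0}\min\bigl(2^{-k},u(k+2)\bigr)\leq Ku\log^2(e/u).
$$
By Proposition 1, $\|R\|_{L_s}\leq\e R+K\sqrt\tau$. This proves (\ref{goal}) in all cases.
\qed

\noindent
{\bf Proof of Theorem 3.}
A finite separated set in $L_2(Q)$ remains separated for a suitable empirical measure. It is therefore enough to treat $\F$ as a subset of $[0,1]^n$ with the norm $\|\cdot\|_2$.

Let $2\leq p'<p\leq 4$ and $\theta=p-p'$. We claim that for any $D$-admissible $G$, the set $\{g\in G:\|g\|_p\leq 1\}$ is covered by $\exp(KD\theta^{-5})$ balls of radius $1/4$ in $\|\cdot\|_{p'}$.

Put $J=\lceil 12/\theta\rceil$. The sum of the terms $j\geq J$ in (\ref{layers}) has $\|\cdot\|_{p'}$ norm at most $2^{-J\theta/p'}\leq 1/8$. For $j<J$ we have
$$
M(2^{-j}g)\leq m_j:=n\min(1,32^3\,2^{-jp}).
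$$
Approximate $\phi(\pm2^{-j}g)$ by a point of an $\alpha\sqrt{m_j}$-net of $\Phi_{m_j}$, where $\alpha\leq 1$. The coordinates of the error $w$ are bounded by $1$, so
$$
\|2^jw\|_{p'}^{p'}\leq 2^{jp'}\alpha^2m_j/n\leq K\alpha^2,
\qquad\|2^jw\|_{p'}\leq K\sqrt\alpha .
$$
The first term of (\ref{layers}) is treated in the same way, using $\Phi_{2n}$. With $\alpha=cJ^{-2}$ the total error of these $2J+1$ approximations is at most $1/8$. By Proposition 2, each net has at most $\exp(KD\alpha^{-3/2}J)$ points. This proves the claim.

Now let $D=D(\F)$, let $L$ be the least integer with $2^{-L}\leq\eta$, and put
$$
p_k=2+\sum_{j=1}^{L-k}j^{-2}\in[2,4],\qquad 0\leq k\leq L.
$$
We construct $2^{-k}$-nets ${\cal N}_k\subset[0,1]^n$ for $\F$ in $\|\cdot\|_{p_k}$, starting with ${\cal N}_0=\{0\}$. Given $h\in{\cal N}_k$, let $\bar h$ be $h$ rounded down to multiples of $2^{-k}$. Every $f$ within $2^{-k}$ of $h$ satisfies $\|f-\bar h\|_{p_k}\leq 2^{1-k}$. On each level set of $\bar h$, an affine image of $f-\bar h$ is an affine image of $f$. Hence the affine images of the vectors $f-\bar h$ form a $(2^k+1)D$-admissible set.

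Apply the claim with $\theta=(L-k)^{-2}$ to cover these $f$ by balls of radius $2^{-k-1}$ in $\|\cdot\|_{p_{k+1}}$. Truncate the centers to $[0,1]$, and collect them over all $h$ to obtain ${\cal N}_{k+1}$. Since $p_L=2$, the result follows from
$$
\log|{\cal N}_L|\leq KD\sum_{k<L}2^k(L-k)^{10}\leq KD\,2^L\leq KD/\eta .
$$
\qed

\section{VC-major classes.}

Describing one small set of a VC class can take of order $d\log(n/d)$ bits. A function has about $\log(n/d)$ relevant dyadic levels, so describing them separately produces the square of a logarithm. The next lemma shows that for nested sets the large cost is paid only once. Its proof passes from the smallest set to the largest, keeps $O(d)$ points, and uses them to locate all the others.

We need the $\eps$-net theorem in the following form (see \cite{BEHW,HLW}). If $\A$ has VC dimension at most $d$ and $z_1,\ldots,z_r$ are independent with law $\nu$, then
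\begin{equation}
\e\sup\{1-\nu(A):A\in\A,\ z_1,\ldots,z_r\in A\}\leq\frac{Kd}{r}\log\Bigl(e+\frac rd\Bigr).
\label{net}
\end{equation}

\begin{lemma}
Let $\A$ be a family of subsets of $[n]$ of VC dimension at most $d$, $d\geq 1$. Let $r_1,\ldots,r_L\geq 0$ be integers and $a_1,\ldots,a_L>0$. Suppose that $0<a\leq n$ and that $a_k\geq a$ whenever $r_k\geq 1$. Let $U$ be the union of the boxes $A_1^{r_1}\times\cdots\times A_L^{r_L}$ over all chains $A_1\supset\cdots\supset A_L$ in $\A$ with $|A_k|\leq a_k$. Then
$$
|U|\leq\Bigl(\frac na\Bigr)^{Kd}
\exp\Bigl(Kd\sum_{k\leq L}\log^2\Bigl(e+\frac{r_k}{d}\Bigr)\Bigr)\prod_{k\leq L}a_k^{r_k}.
$$
\end{lemma}
{\bf Proof.}
For $k\leq L$, let $u(s_1,\ldots,s_k)$ be the size of the union of $A_1^{s_1}\times\cdots\times A_k^{s_k}$ over the same chains. Since the sets are nested,
\begin{equation}
u(s_1,\ldots,s_{k-1},s_k)\leq u(s_1,\ldots,s_{k-1}+s_k).
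\label{merge}
\end{equation}
Let $\delta_r$ be four times the right side of (\ref{net}). Choose an integer $d\leq r_0\leq Kd$ such that $\delta_r\leq 1/2$ for $r>r_0$. We claim that for $r>r_0$,
\begin{equation}
u(s_1,\ldots,s_{k-1},r)\leq\frac{a_k}{1-\delta_r}\,u(s_1,\ldots,s_{k-1},r-1).
\label{reduce}
\end{equation}

Fix the points in the first $k-1$ blocks, and let ${\cal B}$ be the family of $k$th members of the chains compatible with them. Put $W_r=\bigcup_{B\in{\cal B}}B^r$. It is enough to prove $(1-\delta_r)|W_r|\leq a_k|W_{r-1}|$.

For each set $S$ contained in a member of ${\cal B}$, choose one such member $B(S)$. Let $j_0,\ldots,j_r$ be independent and uniform on $[r]$. For $w\in W_r$, apply (\ref{net}) to the empirical measure of $w$. It shows that
\begin{equation}
w_{j_0}\in B(\{w_{j_1},\ldots,w_{j_r}\})
\label{locate}
\end{equation}
fails with probability at most $\delta_r/4$. The event $j_0\notin\{j_1,\ldots,j_r\}$ has probability $(1-1/r)^r\geq 1/4$. Conditioning on it and averaging over $w$, we find fixed indices with $j_0\notin\{j_1,\ldots,j_r\}$ for which (\ref{locate}) holds for at least $(1-\delta_r)|W_r|$ tuples $w$. In such a tuple, the coordinates other than $w_{j_0}$ form an element of $W_{r-1}$, and they leave at most $a_k$ choices for $w_{j_0}$. This proves (\ref{reduce}).

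Now start from $|U|=u(r_1,\ldots,r_L)$. Apply (\ref{reduce}) until the last argument is at most $r_0$, then apply (\ref{merge}), and repeat. At level $k$ the last argument is initially at most $r_0+r_k$. So (\ref{reduce}) is used there $e_k\leq r_k$ times, with distinct values of $r$ in $(r_0,r_0+r_k]$. The factors $(1-\delta_r)^{-1}$ at this level have product at most
$$
\exp\Bigl(2\sum_{r_0<r\leq r_0+r_k}\delta_r\Bigr)\leq\exp\bigl(Kd\log^2(e+r_k/d)\bigr).
$$
We end with $u(s)\leq n^s$, where $s=\sum_k(r_k-e_k)\leq r_0$. Finally, $n^s\prod_ka_k^{e_k}\leq(n/a)^{r_0}\prod_ka_k^{r_k}$.
\qed

Distant functions have almost disjoint boxes, so this count bounds the entropy.

\begin{proposition}
Let $\A$ be as in Lemma 3, with $\emptyset\in\A$, and let $b\geq 1$. Let $W$ be the set of $g\in[0,b]^n$ such that $\|g\|_2\leq 1$ and $\{i:g_i\geq t\}\in\A$ for all $t>0$. Then for $0<\eta\leq 1$,
$$
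\log N(W,\eta\sqrt n)\leq Kd\,\eta^{-3/2}\log(eb).
$$
Consequently $\e\sup_W n^{-1}|\langle\eps,g\rangle|\leq K(d\log(eb)/n)^{1/2}$.
\end{proposition}
{\bf Proof.}
Let $\eta\leq 1/2$ and $a=n\eta^2/b^2$. Truncate $g$ from above at its $\lceil a\rceil$th largest coordinate. This changes it by at most $\eta$ in $\|\cdot\|_2$, and afterwards every nonempty level set has size at least $a$. Put
$$
L=\lceil 3\eta^{-1}\log(eb/\eta)\rceil,\qquad t_0=0,\qquad
t_k=\eta(1+\eta)^{k-1}\quad(1\leq k\leq L),
$$
so that $t_L\geq b$. Round the truncated vector down to these values, and call the result $\bar g$. Then $\|g-\bar g\|_2\leq 3\eta$, and the sets $A_k=\{\bar g\geq t_k\}$ form a chain in $\A$. Let $w_k=(t_k^2-t_{k-1}^2)/n$. Since $(v-v')^2\leq|v^2-v'^2|$ for $v,v'\geq 0$,
\begin{equation}
\sum_kw_k|A_k|\leq 1,\qquad\|\bar g-\bar g'\|_2^2\leq\sum_kw_k|A_k\triangle A_k'|.
\label{dist}
\end{equation}

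Let $\lambda=\lceil K_1dL\eta^{-3}\rceil$, where $K_1\geq 2$ will be chosen below. Define
$$
r_k=\lfloor\lambda w_k|A_k|\rfloor,\qquad a_k=\frac{r_k+1}{\lambda w_k}>|A_k| .
$$
Since $\sum_kr_k\leq\lambda$, there are at most $\binom{\lambda+L}{L}\leq\exp(KdL\log(K_1/\eta))$ possible sequences $(r_k)$. Fix one of them, which also fixes $(a_k)$, and consider only the vectors that have this sequence.

Associate with $\bar g$ the box $\prod_kA_k^{r_k}$, and divide the counting measure by $\prod_ka_k^{r_k}$. Each box has measure between $e^{-L}$ and $1$, because $r_k/(r_k+1)\leq|A_k|/a_k\leq 1$. The function $\log^2(e+v)$ is concave for $v\geq 0$, and $\log(n/a)\leq L$. So by Lemma 3 the union of the boxes has measure at most $e^\Lambda$, where
$$
\Lambda=KdL\log^2(K_1/\eta)
$$
and $K$ does not depend on $K_1$.

For two such chains put $\Delta_k=|A_k\triangle A_k'|\leq 2a_k$. Then $|A_k\cap A_k'|\leq a_k-\Delta_k/2$ and $r_k/a_k=\lambda w_k-1/a_k$. Hence
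$$
\Bigl(\frac{|A_k\cap A_k'|}{a_k}\Bigr)^{r_k}
\leq\exp\Bigl(-\frac{r_k\Delta_k}{2a_k}\Bigr)
\leq\exp\Bigl(1-\frac{\lambda w_k\Delta_k}{2}\Bigr).
$$
By (\ref{dist}), if $\|\bar g-\bar g'\|_2>\eta$, the two boxes meet in measure at most $\exp(L-\lambda\eta^2/2)$. Choose the absolute constant $K_1$ so large that $\lambda\eta^2/2\geq\Lambda+3L+1$.

Given $N$ vectors $\bar g$ at mutual distances greater than $\eta$, apply the Cauchy-Schwarz inequality to the sum of the indicators of their boxes:
$$
N^2e^{-2L}\leq e^\Lambda\bigl(N+N^2e^{L-\lambda\eta^2/2}\bigr)\leq Ne^\Lambda+N^2e^{-2L-1}.
$$
Thus $N\leq 2e^{\Lambda+2L}$. Summing over the sequences $(r_k)$, we cover $W$ by $\exp(KdL\log^2(e/\eta))$ balls of radius $4\eta$ in $\|\cdot\|_2$. Replacing $\eta$ by $\eta/8$ gives the first assertion. The second follows from Proposition 1.
\qed

\noindent
{\bf Proof of the upper bound in Theorem 2.}
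Fix $z$, and let $\A$ consist of the traces on $z$ of the sets $\{f\geq t\}$ and of their complements. Its VC dimension is at most $2d+1$, and it contains the level sets of $g_+$ and $g_-$ for all $g\in G(z)$. Take $b=\sqrt{n/d}$. If $\|g\|_2\leq 1$, then
$$
g=\min(g_+,b)-\min(g_-,b)+h,\qquad\|h\|_1\leq\|g\|_2^2/b\leq\sqrt{d/n}.
$$
Proposition 3 gives $\e R_2(z)\leq K(d\log(en/d)/n)^{1/2}$. By Proposition 1, $\|R_2(z)\|_{L_s}\leq\e R_2(z)+K\sqrt{s/n}$. It remains to use Lemma 1 and Markov's inequality with $s=\max(t,2)$.
\qed

\begin{corollary}
(Local maximal inequality). Let $\F$ be VC-major of dimension $d\geq 1$, with values in $[0,1]$. If $\Var f\leq\sigma^2\leq 1$ for all $f\in\F$, then
$$
\e\sup_{\F}|P_nf-Pf|\leq K\Bigl(\sigma\sqrt{\frac{d\log(e/\sigma)}{n}}+\frac{d\log(e/\sigma)}{n}\Bigr).
$$
\end{corollary}
{\bf Proof.}
With $g=f-Pf$, put $Z=\e\sup|n^{-1}\sum_i\eps_ig(x_i)|$ and $\hat\sigma^2=\max(\sigma^2,\sup P_ng^2)$. Apply Proposition 3, conditionally on the sample, to $g_\pm/\hat\sigma$ with $b=1/\sigma$. This gives $Z\leq K(d\log(e/\sigma)/n)^{1/2}\,\e\hat\sigma$. Symmetrization and contraction \cite{LT} give $\e\hat\sigma^2\leq\sigma^2+8Z$. Solve for $Z$, and note that the left side of the assertion is at most $2Z$.
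\qed

This is the usual bound for classes of sets. The leading term of Baraud's bound \cite{Ba}, which also covers the larger family of weak VC-major classes, is $\sigma\log^{3/2}(e/\sigma)\sqrt{d/n}$. Corollary 2 removes a full factor $\log(e/\sigma)$ from it for VC-major classes.

If we truncate the observations at sample quantiles, a device analyzed in \cite{LM}, the sample variance disappears from Theorem 2.

\begin{corollary}
(Normalization by the true variance). In the setting of Theorem 2, let $U$ be the bound on $T_{n,2}$ given there, with $K\geq 1$. Suppose that $U\leq 1/7$, and put $k=\lceil 7nU^2\rceil$. Let $\hat\mu f$ be the average of the numbers $f(x_i)$ truncated at their $k$th smallest and $k$th largest values. Then with probability at least $1-e^{-t}$,
$$
|\hat\mu f-Pf|\leq KU\sqrt{\Var f}\quad\mbox{for all }f\in\F\cap L_2(P).
$$
\end{corollary}
{\bf Proof.}
Apply Theorem 2 to the functions $\psi\circ f$, where $\psi$ is bounded, nondecreasing and piecewise linear with rational vertices. This class is VC-major of dimension at most $d$. Passing to limits and changing signs, we obtain on one event of probability at least $1-e^{-t}$ that
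\begin{equation}
|P_nh-Ph|\leq UV_2h\leq 2U(Ph^2+P_nh^2)^{1/2}
\label{mono}
\end{equation}
for all $h=\psi\circ f$, where $\psi$ is bounded, continuous and monotone, or is the indicator of a half-line. If also $0\leq h\leq B$, it follows that
\begin{equation}
P_nh\leq 2Ph+5U^2B,\qquad Ph\leq 2P_nh+5U^2B.
\label{compare}
\end{equation}

Subtracting a constant, assume that $Pf=0$, and let $\sigma^2=Pf^2$. Let $a\leq b$ be the truncation levels. By (\ref{compare}), $P(f\geq b)\geq U^2$ and $P(f>b)\leq 19U^2<1/2$. Chebyshev's inequality gives $-2\sigma\leq b\leq\sigma/U$, and in the same way $-\sigma/U\leq a\leq 2\sigma$.

Let $h$ be $f$ truncated to $[a,b]$. Then $|h|\leq\sigma/U$ and $|h|\leq|f|+2\sigma$, so $Ph^2\leq K\sigma^2$. Applying (\ref{compare}) to $h_+^2$ and $h_-^2$ gives $P_nh^2\leq K\sigma^2$. By (\ref{mono}), $|P_nh-Ph|\leq KU\sigma$. Finally, $P(h\neq f)\leq 38U^2$, so $|Ph-Pf|\leq KU\sigma$ by the Cauchy-Schwarz inequality.
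\qed

\section{Lower bounds.}

The ratio $|P_nf-Pf|/V_pf$ is unchanged when $f$ is replaced by $af+b$ with $a\neq 0$. We can therefore work with the functions $g=af+b$ of (\ref{shatter}). If $P$ is supported on the shattered set, then $|g|\leq 2$ there and $V_pg\leq 8$.

\medskip\noindent
{\bf Proof of Theorem 1(b).}
Let $z_1,\ldots,z_N$ be affinely shattered, where $N=\min(D(\F),n)\geq 2$. For $P$ supported on these points put $\Delta_i=P_n\{z_i\}-P\{z_i\}$. The function $g$ corresponding to the signs of the $\Delta_i$ satisfies $P_ng-Pg\geq\sum_i|\Delta_i|$.

For $p\geq 2$ take $P$ uniform. Comparing the second and fourth moments of a binomial variable gives $\e|\Delta_i|\geq c(nN)^{-1/2}$. Hence $\e T_{n,p}\geq c\sqrt{N/n}$.

For $p<2$ give mass $1/n$ to each point of $Z=\{z_1,\ldots,z_{N-1}\}$, and the remaining mass to $z_N$. Each point of $Z$ is missed by the sample with probability at least $1/4$. So with probability at least $c$, at least one eighth of $Z$ is missed and $P_n(Z)\leq 16P(Z)$. On this event $\sum_i|\Delta_i|\geq P(Z)/8$. Also $|g-Pg|\leq 4I_Z+4P(Z)$, so $(V_pg)^p\leq KP(Z)$. Thus $T_{n,p}\geq cP(Z)^{1-1/p}\geq c(N/n)^{1-1/p}$ on this event.
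\qed

\noindent
{\bf Proof of Corollary 1.}
Theorem 1(a) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. Suppose that $D(\F)=\infty$. Fix $n$ and an estimator, and say that it fails for $P$ if the event in (iv) occurs with $\delta=1/20$.

Let $P_0$ be uniform on $2N$ affinely shattered points, and let $P_A$ be uniform on a subset $A$ of size $N$. The function $g$ that is positive on $A$ and negative on the other points has $P_Ag-P_0g\geq 1$. Since $V_pg\leq 8$ under both laws, on every sample in $A^n$ the estimator fails for $P_0$ or for $P_A$.

Choose $A$ uniformly at random and draw the sample from $P_A$. The law of the sample is within $n^2/N$ of $P_0^n$ in total variation, because both laws are uniform given that the points are distinct. For $N\geq 3n^2$, the estimator therefore fails with probability at least $1/3$ under $P_0$ or under some $P_A$. This contradicts (iv).
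\qed

It remains to prove Theorem 1(c) and the lower bound in Theorem 2. If the ratio of $n$ to the prescribed dimension is bounded, both follow from Theorem 1(b), applied to all indicators on a finite set. In the two examples below, $k\geq 1$ is an integer and $n/k$ exceeds a large absolute constant. One takes $k=\lfloor(D-1)/2\rfloor$ for Theorem 1 and $k=d-1$ for Theorem 2. The case $p>2$ is already covered by Theorem 1(b).

\medskip\noindent
{\bf Example} (The case $p=2$).
Let $L=\lfloor\log_{64}(n/k)\rfloor$. For each level $j=1,\ldots,L$ take $k$ blocks of $4^j$ points, all disjoint. Let $P$ give mass $1/(Lk)$ to each block and be uniform within it. Let $\F$ consist of the functions
$$
f=\sum_{j\leq L}2^jI_{B_j},
$$
where $B_j$ is formed by at most one point from each block of level $j$.

Then $D(\F)\leq 2k+1$. Indeed, suppose that (\ref{shatter}) holds for a pattern with $k+1$ signs of each kind. The values of $f$ then lie in two intervals $v\pm[r,2r]$, and $v\geq r$ because $f\geq 0$. The endpoints of the upper interval have ratio at most $3/2$. So $f$ takes the same positive value at $k+1$ points, which is impossible.

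A point of level $j$ occurs in the sample $\mu_j=n/(Lk4^j)\geq 8^L$ times on average. Call it good if its count lies between $\mu_j+\sqrt{j\mu_j}$ and $2\mu_j$. By the Berry-Esseen theorem, the count exceeds the lower limit with probability at least
$$
cj^{-1/2}e^{-2j/3}-K8^{-L/2}\geq c\,4^{-j},
$$
since $L$ is large. These events are negatively correlated for distinct points. By the second moment method, one of them occurs in a given block with probability at least $c$. The probability that some count in the block exceeds $2\mu_j$ is at most $4^L\exp(-8^L/3)$. So each block contains a good point with probability at least $c$.

Form $B_j$ by taking a good point from each block of level $j$ that has one. Then $Pf^2\leq 1$ and $P_nf^2\leq 2$, so $V_2f\leq K$. Moreover,
$$
\e(P_nf-Pf)\geq\sum_{j\leq L}\e|B_j|\,\frac{2^j\sqrt{j\mu_j}}{n}
\geq c\sum_{j\leq L}\sqrt{\frac{jk}{nL}}\geq cL\sqrt{\frac kn}.
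$$
This proves Theorem 1(c) for $p=2$.

The functions $\sqrt L\,2^LI_{B_L}$ form a VC-major class of dimension at most $k+1$. For them the same computation gives $\e T_{n,2}\geq c\sqrt{Lk/n}$, which completes the proof of Theorem 2.
\qed

\noindent
{\bf Example} (The case $p<2$).
Let $P$ be uniform on $m=\lceil 4n/\log(n/k)\rceil$ points, and let $\F$ consist of the indicators of sets of size at most $k$. Again $D(\F)\leq 2k+1$. The number of points missed by the sample has mean at least $me^{-2n/m}\geq m\sqrt{k/n}\geq 4k$, and its variance does not exceed its mean. So with probability at least $1/2$ some set $B$ of $k$ points is missed. For $f=I_B$ we have $Pf-P_nf=k/m$ and $(V_pf)^p\leq 3k/m$. Therefore
$$
\e T_{n,p}\geq c\,(k/m)^{1-1/p}\geq c\,\rho_p(k/n),
$$
which completes the proof of Theorem 1.
\qed

\end{document}
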